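\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newcommand\vmax{\overline{v}}
\newcommand\E{\mathbb{E}}
\newcommand\OPT{\mathrm{OPT}}
\newcommand\K{\mathcal{K}}

\begin{document}

\title{Second-Price Auctions Are Exactly Maxmin\\ for Regular Independent Private Values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A seller faces $n$ bidders with iid values from an unknown regular distribution and maximizes worst-case revenue over all mechanisms. If she knows the mean and upper bounds on values, variance or higher moments, then for every $n\geq2$ a second-price auction with a possibly random reserve is exactly optimal. For $n\geq 3$ the reserve can be set to her own valuation unless dispersion exceeds a threshold that grows exponentially in $n$. This last conclusion holds for every set of distributions closed under mean-preserving contractions, such as the garblings of an arbitrary prior. In all these cases the guarantee equals the worst-case revenue of a seller who learns the distribution before designing the auction.
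\end{abstract}

Keywords: Robust mechanism design; Second-price auction; Reserve price; Regularity

JEL codes: D44, D82

\section{Introduction}

How should a seller auction a good when she knows the mean of the bidders' values and little else? \cite{suz} studies iid values with a known mean and a bound on either values or variance. He shows that a best deterministic reserve in a second-price auction is the seller's own valuation $c$, and that this auction is asymptotically optimal among all mechanisms. He leaves open which mechanism is optimal for a given number $n$ of bidders.

With two bidders and a bound on values, the answer is a second-price auction with a random reserve \citep{btc,zhang}. With three or more, the argument breaks down. The worst case for the auction then has an atom followed by a gap, which other mechanisms can exploit. \citet[Open Question 2]{btc} ask whether Myerson's regularity condition restores the optimality of the second-price format.

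We prove that it does, for every $n$ and for much more general information. Our first result concerns any set of distributions that is closed under mean-preserving contractions. Suppose that $n\geq 3$ and dispersion is not extreme. Then the second-price auction with reserve $c$ has the best guarantee over the regular members of the set, among all mechanisms. If $c=0$, it is enough that the coefficient of variation be at most $0.79$ with three bidders, $1.54$ with four, or $2.48$ with five. The same auction is optimal for all such sets, so the seller need not specify which one she has in mind.

Our second result removes the restriction on dispersion when the seller knows the mean and upper bounds on values, variance or higher moments. For every $n\geq2$ and all parameter values, a second-price auction with a possibly random reserve is optimal. This covers both of Suzdaltsev's settings.

In both results the guarantee equals the lowest revenue of Myerson's optimal auction over the whole set, irregular members included. Learning the distribution is therefore worth nothing to the seller in the worst case.

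Regularity is an assumption that \cite{suz} does not make, and we do not determine the optimal mechanism without it. It does not change the benchmark just described, but it changes the performance of the auction a great deal. With a bound on values, the gap between the mean and the auction's guarantee falls from order $n^{-2}$ to order $e^{-n}$.

The proofs write a value as $V(W)$, where $W$ has the equal-revenue distribution. Regularity means that $V$ is concave, and second-price revenue is linear in $V$. On the lowest quantiles, Nature can replace $V$ by a straight line without changing the mean or raising dispersion or revenue. If the virtual value along this line is at least $c$, the seller's auction is already Myerson-optimal against the result. Otherwise she may need a random reserve, which we construct from the multipliers of Nature's problem.

\subsection{Related literature}

\cite{carrasco} solve the one-buyer problem under moment conditions. \cite{rs} and \cite{du} treat one buyer with a known prior and unknown information.

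Closest to us are \cite{btc}, \cite{zhang} and \cite{cy}. The first two solve the two-bidder problem with a known mean and range, without regularity, and Zhang extends the solution to a class of priors. Bachrach and Talgam-Cohen also find the best random reserve for $n\geq3$ within the second-price format. Chen and Yang minimize Myerson revenue given the mean and range. The constant $b_n$ below, and the threshold and the value in Proposition~\ref{p:bounded} for $c=0$, are theirs. In that setting our contribution is an auction that guarantees this value. Lemma~\ref{l:iron} parallels their reduction to regular distributions.

\cite{bctyz} obtain exact optimality of second-price auctions for every $n$, without regularity, when the seller knows expected \emph{order statistics} rather than moments of an individual value. \cite{abb,abb2} study regret and ratio objectives given the support. These papers, like \cite{suz} and \cite{zhang}, verify worst cases by pointwise optimization. We use that method on high quantiles and use regularity on low ones.

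Shape restrictions are standard in prior-independent design, where the objective is a ratio to Myerson revenue \citep{ab,anun}. \cite{bk} use regularity to show that an extra bidder is worth more than knowing the distribution. Our comparison is between worst cases and needs no extra bidder. Unknown correlation is studied by \cite{che} and \cite{heli}.

\subsection{Organization of the paper}

Section~\ref{s:model} gives the model. Sections~\ref{s:general} and~\ref{s:moments} prove the two main results. Section~\ref{s:closed} specializes them to a bound on values or on variance, and Section~\ref{s:conc} concludes. The Appendix proves two technical lemmas.

\section{The model}\label{s:model}

There are one good and $n\geq2$ risk-neutral bidders. Their values are iid with distribution $F$ on $[0,\infty)$ and mean $m$. The seller values the good at $c\in[0,m)$, and revenue includes $c$ when there is no sale. She knows that $F$ is regular and belongs to a nonempty set $\Delta$ of distributions with mean $m$. We assume that $\Delta$ is \emph{closed under contractions}: it contains every mean-preserving contraction of each of its members.

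Let $W$ have the law $d\pi=dw/w^2$ on $[1,\infty)$. Define $V_F(w)=F^{-1}(1-1/w)$, taken right-continuous, so that $V_F(W)\sim F$. We identify $F$ with $V=V_F$. Call $F$ \emph{regular} if $V$ is concave. This is equivalent to concavity of the revenue curve $qV(1/q)$, and to monotonicity of the virtual value
\[\varphi(w)=V(w)-wV'(w).\]
An atom at the top of the support is allowed. We will use the standard crossing criterion: if $\tilde V$ and $V$ have the same mean and $\tilde V-V$ is first nonnegative and then nonpositive, then $\tilde V$ is a contraction of $V$.

The highest and second-highest of $n$ copies of $W$ have the densities
\[f_1(w)=n(1-1/w)^{n-1},\qquad f_2(w)=wf_1'(w)=n(n-1)(1-1/w)^{n-2}/w\]
with respect to $\pi$. The expected second-highest value is
\[S(V):=\E v_{(2)}=\int f_2V\,d\pi .\]
We have $wf_2'/f_2=(n-2)/(w-1)-1$, and $f_2''$ has the sign of $2w^2-4(n-1)w+n(n-1)$. Hence
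\begin{equation}\label{e:f2}
f_2\text{ is strictly decreasing and convex on }[2n-3,\infty).
\end{equation}

Let $\OPT(F)$ be the supremum of revenue over Bayesian incentive compatible, interim individually rational mechanisms when $F$ is known. We use the theorem of \cite{myerson} in the following form (see \citealp{br}, and \citealp{ms} for general distributions). If $\bar R$ is the least nondecreasing concave majorant of $q(V_F(1/q)-c)$ on $(0,1]$, then
\begin{equation}\label{e:myerson}
\OPT(F)=S(\bar V),\qquad \bar V(w):=c+w\bar R(1/w).
\end{equation}
Let $\K$ be the set of concave, nondecreasing, integrable $V$ with $\varphi\geq c$. For these, $\bar V=V$, so $\OPT=S$ on $\K$. Our benchmark is
\[R^*:=\inf_{F\in\Delta}\OPT(F),\]
where the infimum includes irregular distributions.

\begin{lemma}\label{l:iron}
$R^*=\inf\{S(V):V\in\Delta\cap\K\}$.
\end{lemma}

\begin{proof}
Take $F\in\Delta$. Since $\bar V\geq V_F$, there is $\tau\in[m,\infty]$ such that $\tilde V=\min\{\bar V,\tau\}$ has mean $m$. Then $\tilde V\in\K$. Also, $\tilde V\geq V_F$ where $V_F\leq\tau$ and $\tilde V\leq V_F$ elsewhere, so $\tilde V\in\Delta$. Finally, $\OPT(\tilde V)=S(\tilde V)\leq S(\bar V)=\OPT(F)$.
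\end{proof}

The \emph{guarantee} of a mechanism is the infimum of its expected revenue over regular $F\in\Delta$. By Lemma~\ref{l:iron} and the revelation principle, no mechanism with voluntary participation guarantees more than $R^*$. This is so for any selection of Bayesian equilibria, and even if the mechanism may depend on $F$. A mechanism that guarantees $R^*$ is therefore \emph{maxmin}. In second-price auctions we assume that bidders play their dominant strategies.

\section{Sets closed under contractions}\label{s:general}

\subsection{The result}

The function $\omega(t)=1/t-1/(e^t-1)$ decreases from $1/2$ to $0$ on $(0,\infty)$, since $\omega'(t)=(2\sinh(t/2))^{-2}-t^{-2}<0$. For $n\geq3$, define $b_n>1$ by $\omega(\ln b_n)=1/n$, and put
\[K_n=\frac{b_n-1}{\ln b_n},\quad B_n=\frac{b_n}{1+\ln b_n},\quad
\kappa_n=\sqrt{\frac{2b_n-1}{(1+\ln b_n)^2}-1},\quad \lambda_n=\frac{f_1(b_n)}{\ln b_n}.\]

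\begin{theorem}[\textbf{Main result I}]\label{t:one}
Let $n\geq3$ and let $\Delta$ be closed under contractions. Suppose that each regular $V\in\Delta$ satisfies
\begin{equation}\label{e:cond}
V(b_n)-c\leq K_n\big(\E[V(W)\mid W\leq b_n]-c\big).
\end{equation}
Then the second-price auction with any reserve $r\in[0,c]$ guarantees $R^*$, and so is maxmin among all mechanisms. Each of the following implies \eqref{e:cond}:
\begin{enumerate}
\item values are at most $\vmax$, where $\vmax-c\leq B_n(m-c)$;
\item the standard deviation is at most $\kappa_n(m-c)$.
\end{enumerate}
\end{theorem}

Condition \eqref{e:cond} compares one upper quantile with the average of the values below it. The thresholds are truncated to the digits shown in the following table.
\begin{center}
\begin{tabular}{c|ccccc}
$n$ & 3 & 4 & 5 & 6 & 10\\\hline
$B_n$ & 2.72 & 7.91 & 20.9 & 53.0 & 1994\\
$\kappa_n$ & 0.79 & 1.54 & 2.48 & 3.78 & 19.0
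\end{tabular}
\end{center}
The definition of $b_n$ gives $\ln b_n=n-o(1)$, so $B_n\sim e^n/n$ and $\kappa_n\sim\sqrt2\,e^{n/2}/n$. The number of bidders needed is thus logarithmic in dispersion.

\begin{example}
Let $c=0$. True values are iid from a known prior, and each bidder privately observes the outcome of the same unknown experiment about her value. The possible distributions of posterior means are the contractions of the prior. If the seller knows only that this distribution is regular, the auction without a reserve is maxmin for all $n\geq3$ under a uniform prior, and for all $n\geq4$ under an exponential prior. For any prior with finite variance, regular or not, it is maxmin from some $n$ on.
\end{example}

\subsection{The proof}

We first compare the second-highest value with a single value on $[1,b_n]$. We then use the comparison to improve any choice of Nature.

\subsubsection{First step}

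The following lemma is a standard majorization inequality (see \citealp{kms}), written in our coordinates.

\begin{lemma}\label{l:cross}
Let $X\in C^1[1,b]$ satisfy $X(1)=X(b)=0$ and $\int_1^bX\,d\pi=0$. Suppose that $X$ is first nonpositive and then nonnegative. Then $\int_1^b wX'(w)D(w)\,d\pi\geq0$ for every continuous concave $D$, with equality if $D$ is affine.
\end{lemma}

\begin{proof}
Integration by parts turns the integral into $\int_1^bX\varphi_D\,d\pi$, where $\varphi_D=D-wD'$. This function is nondecreasing, and it is constant if $D$ is affine. Subtracting its value at the point where $X$ changes sign leaves the integral unchanged and makes the integrand nonnegative.
\end{proof}

\begin{lemma}\label{l:key}
Let $n\geq3$. For every continuous concave $D$,
\begin{equation}\label{e:key}
\int_1^{b_n}f_2D\,d\pi\geq\lambda_n\int_1^{b_n}D\,d\pi,
\end{equation}
with equality if $D$ is affine. Moreover, $f_2\leq\lambda_n$ on $[b_n,\infty)$.
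\end{lemma}

\begin{proof}
For $b>1$ let $X_b(w)=f_1(w)-f_1(b)\ln w/\ln b$. It vanishes at $1$ and $b$, and direct integration gives
\begin{equation}\label{e:Xb}
\int_1^bX_b\,d\pi=(1-1/b)^n\big(1-n\,\omega(\ln b)\big).
\end{equation}
This is zero for $b=b_n$. The derivative of $\ln w/f_1(w)$ has the sign of $(w-1)/\ln w-(n-1)$, so the ratio first falls and then rises. If $b_n$ were on the falling part, $X_{b_n}$ would be negative on $(1,b_n)$, which is impossible. So $b_n$ is on the rising part, and $X_{b_n}$ is first negative and then positive. As $wX_{b_n}'=f_2-\lambda_n$, Lemma~\ref{l:cross} gives \eqref{e:key}.

Any $b$ on the rising part satisfies $(n-1)/(b-1)\leq1/\ln b$. This says that $f_2(b)\leq f_1(b)/\ln b$. It also gives $(n-2)/(b-1)\leq\omega(\ln b)\leq1/2$, so $b\geq2n-3$. By \eqref{e:f2}, $f_2\leq f_1(b)/\ln b$ on $[b,\infty)$. Take $b=b_n$.
\end{proof}

\subsubsection{Second step}

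Let $V$ be concave and nondecreasing with mean $m$, and write $b=b_n$. Let $L(w)=a+kw$ be the affine function with
\[L(b)=V(b),\qquad\int_1^b(V-L)\,d\pi=0.\]
Define $\tilde V=L$ on $[1,b]$ and $\tilde V=V$ on $[b,\infty)$.

On $[1,b]$, the function $V-L$ is concave, vanishes at $b$ and has integral zero. It is therefore first nonpositive and then nonnegative. In particular $k\geq V'(b-)\geq0$. So $\tilde V$ is concave and nondecreasing, and it is a contraction of $V$. Applying \eqref{e:key} to $D=V-L$ gives
\begin{equation}\label{e:straight}
S(V)\geq S(\tilde V).
\end{equation}

The lowest virtual value of $\tilde V$ is $a$. Since $\E[W\mid W\leq b]=b/K_n$, condition \eqref{e:cond} reads $a-c+kb\leq K_n(a-c)+kb$. As $K_n>1$, it is equivalent to $a\geq c$. Thus, for regular $V\in\Delta$, we have $\tilde V\in\Delta\cap\K$ and $S(V)\geq S(\tilde V)\geq R^*$. With a reserve $r\leq c$ the seller receives at least $v_{(2)}$, whether or not she sells. Her guarantee is therefore $R^*$.

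It remains to check the two sufficient conditions. Suppose that $a<c$. Then $k>0$, since otherwise $\tilde V\equiv a<m$. If $V\leq\vmax$, then $kb\leq\vmax-a$, and
\[m-a\leq k\ln b+(\vmax-a)/b\leq(\vmax-a)/B_n.\]
Hence $(\vmax-c)/(m-c)>(\vmax-a)/(m-a)\geq B_n$, and condition 1 fails.

Next, $(\tilde V-a)/\min\{w,b\}$ is nondecreasing. By the crossing criterion, $\min\{w,b\}/(1+\ln b)$ is a contraction of $(\tilde V-a)/(m-a)$, as both have mean one. The former has standard deviation $\kappa_n$. The standard deviations of $\tilde V$ and $V$ are therefore at least $\kappa_n(m-a)>\kappa_n(m-c)$, and condition 2 fails. This proves Theorem~\ref{t:one}.

\section{Known mean and upper bounds on moments}\label{s:moments}

\subsection{The result}

Call $\Delta$ a \emph{moment set} if it consists of all $F$ on $[0,\infty)$ with
\[\E v=m,\qquad v\leq\vmax,\qquad \E h_j(v)\leq M_j\quad(j=1,\dots,J).\]
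Here $\vmax\in(m,\infty]$, $J\geq0$ and $h_j(m)<M_j$. Each $h_j$ is continuously differentiable, with $h_j'$ nondecreasing and convex. If $\vmax=\infty$, we require that some $h_j$ is not affine. Examples are $(v-m)^2$, powers of $v$ of order at least two, and $e^{v}$. Moment sets are closed under contractions.

\begin{theorem}[\textbf{Main result II}]\label{t:two}
Let $n\geq2$ and let $\Delta$ be a moment set. There is a distribution $H$ such that the second-price auction with a reserve drawn from $H$ guarantees $R^*$, and so is maxmin among all mechanisms. Either $H$ is the point mass at $c$, or it consists of an atom at $c$ and a density on a bounded interval above $c$.
\end{theorem}

\subsection{The proof}

In this proof, values, reserves and revenue are measured net of $c$. So the seller's valuation is zero, $m>0$, and $\K$ is a convex cone. Members of $\Delta$ may now take negative values. The first step describes the distribution that is worst for an informed seller. The second finds a reserve under which it is also worst for the auction.

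\subsubsection{First step}

Lemmas~\ref{l:mult} and~\ref{l:top} are proved in the Appendix.

\begin{lemma}\label{l:mult}
There is a bounded $V^*\in\Delta\cap\K$ with $S(V^*)=R^*$. There are also a number $\nu\geq0$ and a $C^1$ function $g$, with $g'$ nonincreasing and concave, such that:
\begin{enumerate}
\item $V^*$ minimizes $\mathcal L(V)=S(V)-\int g(V)\,d\pi+\nu V(\infty)$ over bounded $V\in\K$;
\item $\int g(V)\,d\pi\geq\int g(V^*)\,d\pi$ for all $V\in\Delta$;
\item $\nu=0$ unless $V^*(\infty)=\vmax$, and $g'$ is eventually negative if $\vmax=\infty$.
\end{enumerate}
\end{lemma}

Terms multiplied by $\nu$ are omitted when $\nu=0$. Put
\[p(w)=g'(V^*(w)),\qquad Y(w)=\int_1^w\frac{p(s)}{s}\,ds .\]
The derivative of $\mathcal L$ at $V^*$ in the direction $D$ is $\ell(D)=\int(f_2-p)D\,d\pi+\nu D(\infty)$. Since $\K$ is a cone, $\ell(D)\geq0$ for bounded $D\in\K$, and $\ell(V^*)=0$. Let $\varepsilon=\ell(1)\geq0$. Writing $\min\{w,s\}=s-(s-w)^+$ and integrating by parts gives
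\[Z(s):=\frac{\ell(\min\{\cdot,s\})}{s}=\varepsilon-\int_1^s(f_1-Y)\,d\pi\geq0\qquad(s\geq1).\]
A regular $V$ has $V'(\infty)=0$, because its mean is finite. So $V(w)=V(1)+\int(\min\{w,s\}-1)\,\mu_V(ds)$, where $\mu_V=-V''$ is a nonnegative measure on $(1,\infty)$. As $f_2-p$ is bounded, Fubini's theorem yields
\begin{equation}\label{e:ell}
\ell(V)=\varepsilon V(1)+\int\big(sZ(s)-\varepsilon\big)\,\mu_V(ds)\qquad\text{for regular }V\in\Delta.
\end{equation}

\textbf{Case 1.} $\varepsilon=0$. Take a regular $V\in\Delta$. Concavity of $g$ and \eqref{e:ell} give $\mathcal L(V)-\mathcal L(V^*)\geq\ell(V)\geq0$. Parts 2 and 3 of Lemma~\ref{l:mult} then give $S(V)\geq S(V^*)=R^*$. A reserve equal to the seller's valuation is maxmin, and the proof is complete in this case.

\medskip
\textbf{Case 2.} $\varepsilon>0$. We assume this from now on. For $V^*$, equation \eqref{e:ell} reads
\[0=\varepsilon\varphi^*(1+)+\int sZ(s)\,\mu_{V^*}(ds),\]
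where $\varphi^*\geq0$ is its virtual value. So $\varphi^*(1+)=0$, and $Z$ vanishes on the support of $\mu_{V^*}$. This support is nonempty because $V^*\not\equiv0$. Let $b$ be its smallest point. Then $b>1$ because $Z(1)>0$, and for some $k>0$,
\begin{equation}\label{e:line}
V^*(w)=kw\ \text{ for }w\leq b,\qquad V^*(w)<kw\ \text{ for }w>b.
\end{equation}
The $C^2$ function $Z$ has an interior minimum at $b$. The conditions $Z(b)=0$, $Z'(b)=0$ and $Z''(b)\geq0$ give
\begin{equation}\label{e:foc}
\int_1^b(f_1-Y)\,d\pi>0,\qquad Y(b)=f_1(b),\qquad p(b)\geq f_2(b).
\end{equation}
In particular, $p(w)=g'(kw)$ is positive, nonincreasing and concave on $[1,b]$.

Define $\rho=Y/f_1$ on $(1,b]$, so that $\rho(b)=1$. Differentiating $Y=\rho f_1$ gives
\begin{equation}\label{e:ode}
w\rho'f_1+\rho f_2=p .
\end{equation}
Since $Y(w)\geq p(w)\ln w$ and $\omega\leq1/2$,
\begin{equation}\label{e:elast}
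\frac{w\rho'(w)}{\rho(w)}=\frac{p(w)}{Y(w)}-\frac{n-1}{w-1}\leq\frac12-\frac{n-2}{w-1}.
\end{equation}
Thus $\rho'(w)\geq0$ implies $w\geq2n-3$. By \eqref{e:foc} and \eqref{e:ode}, $\rho'(b)\geq0$, so $b\geq2n-3$. This lets us determine $V^*$ above $b$.

\begin{lemma}\label{l:top}
For every $w\geq b$ we have $p(w)\geq f_2(w)$, with equality if $V^*(w)<\vmax$.
\end{lemma}

\subsubsection{Second step}

We would like to use $\rho(r/k)$ as the distribution function of the reserve. For $n\geq3$, however, $\rho$ is initially decreasing. We replace its initial part by a constant, chosen so that Lemma~\ref{l:cross} applies. For $n=2$, set $\rho(1)=\rho(1+)=p(1)/2$.

\begin{lemma}\label{l:b0}
There is $b_0\in[2n-3,b)$ such that $\rho$ is nondecreasing on $[b_0,b]$ and $X:=\rho(b_0)f_1-Y$ satisfies the hypotheses of Lemma~\ref{l:cross} on $[1,b_0]$. If $n=2$, one can take $b_0=1$.
\end{lemma}

\begin{proof}
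By \eqref{e:ode}, $\rho'$ has the sign of $P=f_1p/f_2-Y$. Since $f_1'=f_2/w$, we have $dP=f_1\,d(p/f_2)$. On $[2n-3,b]$, the ratio $p/f_2$ has a positive concave numerator and a positive convex denominator, so it is quasiconcave. Thus $P$ is first nondecreasing and then nonincreasing there. Also, $P(b)\geq0$, and $P<0$ on $(1,2n-3)$ by \eqref{e:elast}.

If $n=2$, then $P(1)=0$. So $P\geq0$ on $[1,b]$, and $b_0=1$ works.

If $n\geq3$, there is $b_1\in[2n-3,b]$ such that $\rho$ strictly decreases on $(1,b_1]$ and is nondecreasing on $[b_1,b]$. The function
\[I(s)=\int_1^s\big(\rho(s)-\rho(w)\big)f_1(w)\,d\pi\]
is negative at $b_1$, and it is positive at $b$ by \eqref{e:foc}. Let $b_0\in(b_1,b)$ be a zero of $I$. On $[1,b_0]$, the function $X=(\rho(b_0)-\rho)f_1$ vanishes at both ends, has integral zero, and is first nonpositive and then nonnegative.
\end{proof}

Define the distribution of the reserve by
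\begin{equation}\label{e:H}
H(r)=\begin{cases}
0,&r<0;\\
\rho(b_0),&0\leq r\leq kb_0;\\
\rho(r/k),&kb_0\leq r\leq kb;\\
1,&r\geq kb.
\end{cases}
\end{equation}
Let $\psi(r)=rH'(r)$ on $(kb_0,kb)$, and $\psi=0$ elsewhere. A reserve $r\geq0$ yields $r\mathbf 1\{v_{(1)}>r\}+(v_{(2)}-r)^+$. Hence expected revenue $R(V,H)$ satisfies
\begin{gather*}
R(V,H)-\int g(V)\,d\pi=\int\Phi_w(V(w))\,d\pi,\\
\Phi_w(v):=f_1(w)\int_0^v\psi(r)\,dr+f_2(w)\int_0^vH(r)\,dr-g(v).
\end{gather*}

\begin{lemma}\label{l:point}
For every possible value $v\leq\vmax$,
\[\Phi_w(v)-\Phi_w(V^*(w))\geq
\begin{cases}wX'(w)\,\big(v-V^*(w)\big),&w<b_0;\\0,&w\geq b_0.\end{cases}\]
\end{lemma}

\begin{proof}
The function $\Phi_w$ is locally absolutely continuous, so it suffices to examine its derivative. If $w<b_0$, then $wX'(w)=H(kw)f_2(w)-g'(kw)$, and
\[\Phi_w'(v)-wX'(w)=f_1(w)\psi(v)+f_2(w)\big(H(v)-H(kw)\big)+g'(kw)-g'(v).\]
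This is nonnegative for $v>kw$. It is nonpositive for $v<kw$, where $\psi=0$. The first bound follows.

Now let $w\geq b_0$. We show that $\Phi_w'\leq0$ below $V^*(w)$ and $\Phi_w'\geq0$ above it. There are three ranges of $v$.

\emph{(i) $v<kb_0$.} Here $v<V^*(w)$. By \eqref{e:f2}, \eqref{e:ode} and Lemma~\ref{l:b0},
\[\Phi_w'(v)\leq\rho(b_0)f_2(b_0)-p(b_0)\leq0.\]

\emph{(ii) $v=ks$ with $b_0<s<b$.} Let $A(x)=\psi(v)f_1(x)+H(v)f_2(x)$. By \eqref{e:ode}, $g'(v)=A(s)$, so $\Phi_w'(v)=A(w)-A(s)$. By \eqref{e:elast}, $\psi(v)\leq H(v)/2$. For $x>b_0\geq2n-3$ it follows that
\[\frac{xA'(x)}{f_2(x)}=\psi(v)+H(v)\Big(\frac{n-2}{x-1}-1\Big)\leq0 .\]
So $\Phi_w'(v)\leq0$ if $s<w$, which is when $v<V^*(w)$, and $\Phi_w'(v)\geq0$ otherwise.

\emph{(iii) $kb<v<\vmax$.} Here $\Phi_w'(v)=f_2(w)-g'(v)$. If $w\geq b$, the required signs follow from Lemma~\ref{l:top} and the monotonicity of $g'$. If $w<b$, then $v>V^*(w)$ and $\Phi_w'(v)\geq f_2(b)-p(b)$. The last expression is zero by Lemma~\ref{l:top}, because $kb<\vmax$.
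\end{proof}

Take a regular $V\in\Delta$. Integrating Lemma~\ref{l:point} gives
\[R(V,H)-R(V^*,H)\geq\int\big(g(V)-g(V^*)\big)\,d\pi+\int_1^{b_0}wX'(w)\big(V(w)-kw\big)\,d\pi .\]
The first integral is nonnegative by Lemma~\ref{l:mult}, and the second by Lemma~\ref{l:cross}.

Finally, all reserves in $[0,kb)$ earn the same revenue under $V^*$. A reserve $r\leq k$ does not bind. For $r=ks$ with $1<s<b$, the derivative of revenue in $r$ is
\[\Pr(v_{(1)}>r)-\frac ns(1-1/s)^{n-1}-\Pr(v_{(2)}>r)=0 .\]
Thus $R(V,H)\geq R(V^*,H)=S(V^*)=R^*$, which proves Theorem~\ref{t:two}.

\section{A bound on values or on variance}\label{s:closed}

We return to the original units and to the two settings of \cite{suz}. Set $b_2=B_2=1$.

\subsection{Formulas for maxmin revenue}

\begin{proposition}\label{p:bounded}
Let $\Delta$ consist of all distributions on $[0,\vmax]$ with mean $m<\vmax<\infty$.
\begin{enumerate}
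\item If $\vmax-c\leq B_n(m-c)$, every reserve in $[0,c]$ is maxmin, and
\[R^*=m-(\lambda_n-1)(\vmax-m).\]
\item Otherwise, no reserve in $[0,c]$ is maxmin. Let $b>b_n$ solve $b/(1+\ln b)=(\vmax-c)/(m-c)$. Then $R^*=c+(\vmax-c)\big(1-(1-1/b)^n\big)$. A maxmin reserve distribution on $[c,\vmax]$ is
\[H(r)=\frac{\ln w}{\ln b}\left(\frac{1-1/b}{1-1/w}\right)^{n-1},\qquad w=\max\Big\{b_n,\ b\,\frac{r-c}{\vmax-c}\Big\},\]
read as a limit when $w=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $s>1$, let $V_s(w)=\vmax-k_s(s-w)^+$, with $k_s$ chosen so that the mean is $m$. Direct integration gives
\[S(V_s)=\vmax-\Lambda(s)(\vmax-m),\qquad\Lambda(s)=\frac{s(1-1/s)^n}{s-1-\ln s}.\]
Also, $V_s\in\K$ exactly when $\vmax-c\leq(m-c)s/(1+\ln s)$.

For part 1, Theorem~\ref{t:one} applies. By Lemma~\ref{l:key}, each regular $V\in\Delta$ satisfies $\int f_2(\vmax-V)\,d\pi\leq\lambda_n(\vmax-m)$, with equality for $V_{b_n}\in\Delta\cap\K$.

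For part 2, work net of $c$. Take $V^*=k_b\min\{w,b\}$ and $g(v)=vf_1(b)/\ln b$. Then \eqref{e:line} and part 2 of Lemma~\ref{l:mult} hold. So do \eqref{e:foc} and the conclusion of Lemma~\ref{l:top}, by \eqref{e:Xb} and the last paragraph of the proof of Lemma~\ref{l:key}. (For $n=2$, every $b>1$ is on the rising part.) The second step of the proof of Theorem~\ref{t:two} therefore applies, and by \eqref{e:Xb} it gives $b_0=b_n$. The stated $H$ thus guarantees $S(V_b)=\OPT(V_b)$, which must equal $R^*$.

Lastly, $\Lambda'(s)$ has the sign of $\omega(\ln s)-1/n$, which is negative for $s>b_n$. For $s$ slightly below $b$, all values under $V_s$ exceed $c$. A reserve $r\leq c$ then earns $S(V_s)<S(V_b)=R^*$.
\end{proof}

In particular, the threshold $B_n$ in Theorem~\ref{t:one} is sharp. For $n=2$ and $c=0$, the reserve distribution is that of \cite{btc}.

\begin{proposition}\label{p:var}
Let $n\geq3$, and let $\Delta$ consist of all distributions on $[0,\infty)$ with mean $m$ and variance at most $\sigma^2$. If $\sigma\leq\kappa_n(m-c)$, every reserve in $[0,c]$ is maxmin and $R^*=m-\gamma_n^*\sigma$. The constant $\gamma^*_n$ depends only on $n$ and is at most $\sqrt{\lambda_n-1}$.
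\end{proposition}

\begin{proof}
Optimality follows from Theorem~\ref{t:one}. Let $\gamma_n^*$ be the supremum of $-S(D)$ over continuous, concave, nondecreasing $D$ with mean zero and variance at most one. Clearly $R^*\geq m-\gamma_n^*\sigma$. Conversely, apply the construction leading to \eqref{e:straight} to $V=m+\sigma D$. It does not require $V\geq0$, and it gives $\tilde V\in\Delta\cap\K$. So $R^*\leq m+\sigma S(D)$ for each such $D$.

For the bound, let $\hat p=\lambda_n$ on $[1,b_n]$ and $\hat p=f_2$ elsewhere. By Lemma~\ref{l:key}, $\int\hat p\,d\pi=1$, $0\leq\hat p\leq\lambda_n$ and $S(D)\geq\int(\hat p-1)D\,d\pi$. Since $\int(\hat p-1)^2d\pi\leq\lambda_n-1$, the Cauchy--Schwarz inequality completes the proof.
\end{proof}

\subsection{Comparing rates of convergence}

We have $\lambda_n=\Lambda(b_n)$ and $\ln b_n=n-o(1)$, so $\lambda_n-1\sim e^{-n}$. The table shows how far the guarantee of the auction with reserve $c$ falls short of $m$. The first column is due to \cite{suz}.
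\begin{center}
\begin{tabular}{l|cc}
& All distributions & Regular distributions\\\hline
Bound on values & $\Theta(n^{-2})$ & $\Theta(e^{-n})$\\
Bound on variance & $\Theta(n^{-1})$ & $O(e^{-n/2})$
\end{tabular}
\end{center}
With ten bidders, a bound on values and $\vmax/m$ moderate, the shortfall is about $0.0060(\vmax-m)$ over all distributions and $0.000046(\vmax-m)$ over regular ones. No mechanism can reduce the second figure.

\section{Conclusion}\label{s:conc}

Under regularity, the second-price auction is exactly maxmin at every market size for a seller who knows the mean and upper bounds on moments. With three or more bidders and moderate dispersion, her own valuation is an optimal reserve, and this holds for every set closed under contractions. We end with one extension and two questions.

\begin{itemize}
\item \textbf{Unobserved heterogeneity.} Suppose that values are iid and regular only conditionally on a state $\xi$, and that their unconditional distribution lies in $\Delta$. The function $\hat V(w)=\E V_\xi(w)$ is concave. It is a contraction of the unconditional distribution, since $\hat V(W)=\E[V_\xi(W)\mid W]$. By linearity, $\E S(V_\xi)=S(\hat V)$. The guarantee in Theorem~\ref{t:one} therefore survives this form of correlation.

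\item \textbf{Irregular distributions.} By Section~\ref{s:closed}, the auction with reserve $c$ need not guarantee $R^*$ over all of $\Delta$. Our proofs do not decide whether another dominant-strategy mechanism does. They do locate the difficulty: in Case 2 of Theorem~\ref{t:two}, regularity of the true distribution is used only on $[1,b_0]$.

\item \textbf{Exactly known moments.} If several moments beyond the mean are known exactly, $\Delta$ is not closed under contractions. Lemma~\ref{l:iron} and the construction of $\tilde V$ then no longer apply, and we do not know the optimal mechanism.
\end{itemize}

\section*{Appendix}

Values are net of $c$ throughout.

\begin{proof}[Proof of Lemma~\ref{l:mult}]
The set $\Delta\cap\K$ contains the constant $m$. Its members satisfy $0\leq V'\leq V(1)\leq m$, so any sequence in it has a locally uniformly convergent subsequence. Second moments are uniformly bounded, because either $\vmax<\infty$ or some $h_j$ grows at least quadratically. The subsequence therefore converges in $L^1(\pi)$. The moment inequalities pass to the limit by Fatou's lemma, since each $h_j$ has an affine minorant. As $f_2$ is bounded, $S$ attains its minimum over $\Delta\cap\K$ at some $V^*$. By Lemma~\ref{l:iron}, $S(V^*)=R^*$.

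Let $C$ be the convex set of $V\in\K$ for which every $h_j(V)$ is integrable, and which are bounded if $\vmax<\infty$. Then $V^*$ minimizes $S$ over $C$ subject to one affine equality and finitely many convex inequalities. The latter include $V(\infty)\leq\vmax$ if $\vmax<\infty$. The constant $m$ satisfies the equality and satisfies all the inequalities strictly. Other constants in $C$ have means on both sides of $m$. By the Lagrange multiplier theorem for convex programs \citep[Chapter 8]{lu}, there are $\theta_0\in\mathbb R$ and $\theta_1,\dots,\theta_J,\nu\geq0$, satisfying complementary slackness, such that $V^*$ minimizes $\mathcal L$ over $C$ with
\[g(v)=\theta_0v-\sum_j\theta_jh_j(v).\]
Here $\nu=0$ if $\vmax=\infty$. Complementary slackness gives part 2 and the first claim in part 3.

If $\vmax<\infty$, the proof is complete. Suppose that $\vmax=\infty$ and $g'$ is never negative. Being concave and nonincreasing, $g'$ is then a constant $\theta\geq0$. If $\theta=0$, then $\mathcal L(0)<\mathcal L(V^*)$. If $\theta>0$, then
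\[\mathcal L(\min\{\cdot,s\})\leq n-g(0)-\theta(1+\ln s)\to-\infty\quad\text{as }s\to\infty.\]
Both cases contradict minimality. So $g'<0$ on $[\tau,\infty)$ for some $\tau>0$. Replacing $V^*$ by $\min\{V^*,\tau\}$ would strictly lower $\mathcal L$ unless $V^*\leq\tau$. Hence $V^*$ is bounded.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:top}]
For $w\geq b$, define
\[V^0(w)=\max\{v\leq\vmax:\ g'(v)\geq f_2(w)\}.\]
By \eqref{e:f2} and \eqref{e:foc}, the set contains $kb$. By part 3 of Lemma~\ref{l:mult}, $V^0$ is bounded. It is nondecreasing because $f_2$ decreases on $[b,\infty)$. It is concave because $g'$ is concave and $f_2$ is convex there.

Let $\tilde V=kw$ on $[1,b]$ and $\tilde V=\min\{kw,V^0\}$ on $[b,\infty)$. Then $\tilde V$ is a bounded member of $\K$, and $\nu\tilde V(\infty)\leq\nu V^*(\infty)$.

Fix $w>b$. We have $f_2(w)<g'(kb)$, and a concave nonincreasing function takes each value below its maximum at most once. So $V^0(w)$ is the unique minimizer of the convex function $f_2(w)v-g(v)$ over $v\leq\vmax$. It follows that $\tilde V(w)$ is its unique minimizer over $v\leq\min\{kw,\vmax\}$. The value $V^*(w)$ lies in this range. Since both functions are continuous, $\mathcal L(\tilde V)<\mathcal L(V^*)$ unless $V^*=\tilde V$. Hence $V^*=\tilde V$.

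By \eqref{e:line}, this means that $V^*=V^0$ on $(b,\infty)$, which gives the claim for $w>b$. It extends to $w=b$ by continuity.
\end{proof}

\end{document}
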